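\documentclass{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cla}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{An undecidability theorem for envelopes of holomorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a bounded domain in $\C^2$ is described by finitely many
polynomial inequalities with integer coefficients. We show that no
algorithm can tell from these inequalities whether its envelope of
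holomorphy is schlicht. More precisely, the problem is
$\Pi^0_2$-complete. We also construct a single such domain whose
envelope is schlicht, but for which no algorithm decides which rational
points lie in the envelope. In $\C^n$, $n>2$, schlichtness is undecidable
as well, and it remains so for unbounded domains with smooth real
analytic boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}
Every domain $\Omega$ in $\C^n$ has an envelope of holomorphy
$(\widetilde\Omega,\pi)$. This is a Stein Riemann domain over $\C^n$,
containing $\Omega$, to which each holomorphic function on $\Omega$
extends. (See \cite{JP} for this and for the other classical facts used
below.) The envelope is called schlicht if $\pi$ is injective, so that
$\widetilde\Omega$ is again a domain in $\C^n$.

Many sufficient conditions for schlichtness are known. Tubes, Reinhardt
domains and starshaped domains are the classical cases. There are
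criteria for Hartogs and circular domains \cite{CT}, for domains adapted
to certain foliations by real lines \cite{LS}, for envelopes which are
covering spaces \cite{Tei}, and for some truncated tubes in $\C^2$
\cite{HP}. On the other hand, quite simple domains can have many sheets
in their envelopes \cite{FZ,HP}.

Two results apply to all domains in $\C^2$. Jupiter \cite{Jup} proved
that an envelope which is schlicht over $\Omega$ is schlicht, and
J\"oricke \cite{Jor} described the envelope as a set of equivalence
classes of analytic discs. Neither gives a finite test. Jupiter asks
whether schlichtness can be recognized by inspection of the domain, and
the lack of a general criterion is also pointed out in \cite{Jor,LS}.

To make the question precise, we consider domains which have a finite
description. We call a set \emph{semialgebraic} if it is a finite Boolean
combination of sets given by polynomial inequalities, with integer
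coefficients, in the real coordinates. An algorithm can decide whether a
bounded semialgebraic domain is equal to its envelope (see Section
\ref{subsection:remarks}). It is natural to ask for the next step.

\begin{problem}
Is there an algorithm which decides whether a bounded semialgebraic
domain in $\C^n$, $n\geq2$, has a schlicht envelope of holomorphy?
\end{problem}

We show that there is none, and in $\C^2$ we determine exactly how hard
the question is. A set $\mathcal A\subset\N=\{0,1,\dots\}$ is of class
$\Pi^0_2$ if there is a recursively enumerable set $W\subset\N^2$ with
\begin{equation}\label{eq:pi2}
\mathcal A=\{k\,;\,(k,l)\in W\text{ for all }l\in\N\}.
\end{equation}
A family of domains $\Omega_\lambda$, $\lambda>0$, is semialgebraic if the
set $\{(x,\lambda)\,;\,x\in\Omega_\lambda\}$ is.

\begin{theorem}\label{theorem:main}
A set $\mathcal A\subset\N$ is of class $\Pi^0_2$ if and only if there is a
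semialgebraic family of bounded domains $\Omega_\lambda\subset\C^2$ such
that
\[
\mathcal A=\{k\,;\,\text{the envelope of holomorphy of }\Omega_{2^k}
\text{ is schlicht}\}.
\]
In particular, no algorithm decides whether a bounded semialgebraic
domain in $\C^2$ has a schlicht envelope.
\end{theorem}

Recognizing a schlicht envelope is thus as hard as recognizing a program
which halts on every input. It follows that no mechanically checkable
sufficient condition covers all schlicht envelopes, and that none covers
all multiply sheeted ones. This is already so within one family of fixed
degree. In Section \ref{section:counterexamples} we show that an envelope
may be impossible to compute even when it is known to be schlicht, and we
treat smooth boundaries in higher dimensions.\\

We know of no earlier undecidability result for envelopes of holomorphy,
but several ingredients are borrowed. The coding of machines by prime
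factorizations is due to Minsky \cite{Min} and Conway \cite{Con}, and
Kurtz and Simon \cite{KS} obtained a $\Pi^0_2$-complete problem from it.
Computation by least solutions of equations between sets of integers
appears in \cite{JO}. Propagation of holomorphic extension along complex
curves goes back to Hartogs; compare \cite{HT}. Our use of a covering
space to detect a second sheet follows Kerner \cite{Ker}. What is new is
a domain in which analytic continuation carries out the computation.

\section{An Undecidability Theorem}\label{section:theorem}
The idea of the proof is the following. From a pseudoconvex domain we
delete finitely many pieces of Levi flat hypersurfaces. Each piece is
foliated by complex curves, labelled by a real number. A function which
extends across one point of a curve extends across the whole curve, so we
may think of the label as a signal travelling along the piece. Where two
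hypersurfaces cross, a signal on one can pass only if a matching signal is
present on the other. We narrow the domain at the crossing so that labels
$s$ and $t$ match only if $t$ is very close to $\alpha s+\beta$. This is
enough to run a register machine. One last crossing compares two sets of
signals, and a second sheet appears there exactly when the comparison
fails.

We first describe the combinatorics of the crossings.

\begin{definition}[Circuits]
A \emph{circuit} consists of nonempty finite sets of \emph{walls},
\emph{wires} and \emph{gates}. The wires are partitioned among the walls.
Each gate has two \emph{controls} $c^+,c^-$, which are wires of one wall
and may coincide, and two \emph{terminals} $d^+,d^-$, which are wires of a
different wall. It also has rational constants $\alpha>0$ and $\beta$.

The \emph{graph} of a wall has the wires of that wall as vertices. Each
gate using the wall contributes an edge joining the two wires concerned.
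We require that each of these graphs be planar, and that any two wires of
the circuit be linked by a chain of gates.
\end{definition}

\begin{definition}[States]
For $V\subset(0,\infty)$ we define the open set
\[
[\alpha V+\beta]=\{t\in\R\,;\,|t-\alpha s-\beta|<s^{-2}
\text{ for some }s\in V\}.
\]
A \emph{state} $A$ assigns an open set $A_f\subset(0,\infty)$ to each wire
$f$. It is \emph{stable} if at every gate
\[
A_{c^+}=A_{c^-}\quad\text{and}\quad
A_{d^+}\cap[\alpha A_{c^+}+\beta]=A_{d^-}\cap[\alpha A_{c^+}+\beta].
\]
\end{definition}

Every circuit can be built in $\C^2$. We use coordinates $(z,w)$.

\begin{prop}\label{prop:build}
Given a circuit, there are a pseudoconvex semialgebraic domain
$D\subset\C^2$ on which $z$ and $1/w$ are bounded, rational numbers
$0<\nu<N$, and the following semialgebraic data. Each wall has a
holomorphic submersion $D\to\C\setminus\{0\}$, denoted by $P_f$ for any
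wire $f$ of the wall. Each wire $f$ has a \emph{face} $M_f\subset D$, and
each gate $g$ has a closed real surface $T_g\subset D$. They satisfy:
\begin{enumerate}
\item[(a)] The sets $M_f$ and $T_g$ are pairwise disjoint, and $M_f$ is a
connected component of $\{P_f\in(0,\infty)\}\setminus\bigcup_gT_g$.
\item[(b)] Near any point of $T_g$, the functions $s=P_{c^\pm}$ and
$t=P_{d^\pm}$ are coordinates of modulus greater than $\nu$, and
$T_g=\{\im s=\im t=0\}$. The union of all the faces consists there of the
four half-hyperplanes
\[
\{\im s=0,\ \pm\im t>0\}\subset M_{c^\pm},\qquad
\{\im t=0,\ \mp\im s>0\}\subset M_{d^\pm}.
\]
\item[(c)] On $T_g$ we have $|t-\alpha s-\beta|<s^{-2}$. Every pair of real
numbers $s,t>N$ satisfying this inequality occurs at a point of $T_g$.
\item[(d)] For $s>N$ the \emph{leaf} $L_f(s)=M_f\cap\{P_f=s\}$ is nonempty
and connected. Also, $M_f$ contains a point at which $P_f<\nu$.
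\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma$ be the sector $\{|\im w|<\re w/100\}$. Fix a rational
$\mu\in(0,1)$ smaller than all the constants $\alpha$. The function of the
wall $j$ will be $a_j(z)w$, with $a_j$ rational. When a gate is under
discussion, $j$ and $j'$ denote the walls of its controls and of its
terminals.

\emph{Step 1: drawing the circuit.} Choose disjoint closed vertical
segments $\sigma_g\subset\C$, one for each gate, with rational endpoints
and length less than $\mu/100$. Let $z_g$ be the midpoint of $\sigma_g$.
Draw the graph of each wall $j$ as a polygonal plane graph $\Gamma_j$. We
arrange that the edge belonging to a gate $g$ contains $\sigma_g$ in its
interior, with the upper end leading to the wire marked $+$, and that
$\Gamma_j$ misses the segments of all other gates. This is possible since
any two systems of equally many disjoint oriented polygonal arcs differ by
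a piecewise linear homeomorphism of the plane.

After a perturbation all corners are rational and, apart from the shared
segments, different graphs meet only in transverse double points. The
union $\Gamma$ of the graphs is connected. Removing the points $z_g$ from
$\Gamma_j$ leaves one component $\Gamma_f$ for each wire $f$ of the wall.

We define continuous functions $b_j:\Gamma\to\C\setminus\{0\}$. On
$\sigma_g$ put $b_j=1$ and $b_{j'}=\alpha+z-z_g$. At a double point, give
the two functions concerned values in $\Sigma$ with different arguments.
Extend each $b_j$ to $\Gamma_j$ with values in $\Sigma$, so that
$|b_j|<\mu$ somewhere on each $\Gamma_f\subset\Gamma_j$.

Wherever another graph $\Gamma_l$ leaves $\Gamma_j$, choose a short arc of
$\Gamma_l$ starting at that point, which we call a spur. At its initial
point $\arg b_j\neq\arg b_l$. Along the spur let $b_j$ move to $-1$, with
argument increasing to $\pi$ if $\arg b_j>\arg b_l$ and decreasing to
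$-\pi$ otherwise. Let $\Gamma_j^*$ be the union of $\Gamma_j$ and its
spurs, and put $b_j=-1$ on the rest of $\Gamma$. If the spurs are short,
two of these functions take values on the same ray of $\overline\Sigma$
only at the midpoint of a gate which uses both walls.

\emph{Step 2: approximation.} Let $\chi=\prod_g(z-z_g)$. Let $H_j$ be a
polynomial over $\mathbb Q(i)$ with the same value and derivative as $b_j$
at every $z_g$. Since $b_j$ is affine near these points,
$(b_j-H_j)/\chi^2$ is continuous on $\Gamma$. By the Hartogs--Rosenthal
theorem, it is a uniform limit on $\Gamma$ of rational functions. Hence
for any $\epsilon>0$ there are $a_j\in\mathbb Q(i)(z)$ with
$|a_j-b_j|\leq\epsilon|\chi|^2$ on $\Gamma$.

Put $\zeta_g=a_{j'}/a_j$. On $\sigma_g$ we have
$\zeta_g=\alpha+z-z_g+O(\epsilon|z-z_g|^2)$, so
\[
a_j(z_g)=1,\qquad\zeta_g(z_g)=\alpha,\qquad\zeta_g'(z_g)=1.
\]
For small $\epsilon$, the function $\zeta_g$ is real at no other point of
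$\sigma_g$. By compactness of the rest of $\Gamma$, the last sentence of
Step 1 then holds for the $a_j$. We may also assume that $a_j$ has no zero
on $\Gamma$, that $a_j(\Gamma_j)\subset\Sigma$, that $\re a_j<-1/2$ on
$\Gamma\setminus\Gamma_j^*$, and that $|a_j|<\mu$ somewhere on each
$\Gamma_f\subset\Gamma_j$.

\emph{Step 3: thickening the graph.} For a small rational $\eta>0$, let
$G$ and $Q_g$ be the open $\eta$-neighbourhoods of $\Gamma$ and of $z_g$
in the maximum norm of $\R^2$. The vertical sides of the square $Q_g$ lie
in $\partial G$. We shall use the following twice.

\begin{cla}\label{claim:arc}
Let $\phi$ be holomorphic near $\overline Q_g$, with $|\phi'-1|<1/20$ and
$|\phi(z_g)|<\eta/50$. Then $\phi$ is injective on $Q_g$. The set
$\{\im\phi=0\}$ is an arc joining the vertical sides within
$\{|\im(z-z_g)|<\eta/10\}$, and it contains a zero of $\phi$. Above the arc
$\im\phi>0$, and below it $\im\phi<0$.
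\end{cla}

Indeed, $\re\phi'>0$, so $\phi$ is injective and $\im\phi$ increases on
vertical lines. The rest follows from $|\phi(z)-(z-z_g)|<\eta/10$.

For small $\eta$ the claim applies to $\zeta_g-\alpha$. Call the resulting
arc $\gamma_g\subset Q_g$, and let $Q_g^\pm$ be the parts of $Q_g$ above
and below it. Put $U_j=\{z\in G\,;\,a_j(z)\in\Sigma\}$. If $\eta$ is small
enough, the $a_j$ have no zeros or poles on $\overline G$, and the
following hold.
\begin{enumerate}
\item[(i)] The square $Q_g$ lies in $U_j\cap U_{j'}$ and meets no other
$U_l$. On it, $|a_j|>\mu$ and $|a_{j'}|>\mu$.
\item[(ii)] Two of the functions take values on the same ray of $\Sigma$
only at points of the arcs $\gamma_g$.
\item[(iii)] Different sets $\Gamma_f\subset\Gamma_j$ lie in different
components $G_f$ of $U_j\setminus\bigcup_g\gamma_g$.
\end{enumerate}
Item (i) follows from continuity. For (ii), note that in a fixed small
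disc about $z_g$ the set where $\zeta_g$ is real is a nearly horizontal
curve through $z_g$, which meets $G$ only in $\gamma_g$. Outside these
discs we use Step 2 and compactness. For (iii), the set $U_j$ lies in the
$\eta$-neighbourhood of $\Gamma_j^*$. When cut along the arcs $\gamma_g$,
that neighbourhood has one component for each wire of the wall. We note
that $Q_g^\pm\subset G_{c^\pm}\cap G_{d^\pm}$.

\emph{Step 4: the faces.} Let $S=\Sigma\cap\{|w|>R\}$, where $R$ is a
large integer, and let $\nu=\mu R$. For a wire $f$ of the wall $j$, put
$P_f=a_j(z)w$ and
\begin{equation}\label{eq:face}
M_f=\{(z,s/a_j(z))\,;\,z\in G_f,\ s>R|a_j(z)|\}\subset G\times S.
\end{equation}
Then (d) holds as soon as $N>R\max_j\sup_G|a_j|$.

On $Q_g\times S$ the functions $s=a_jw$ and $t=a_{j'}w$ are coordinates,
because $t/s=\zeta_g(z)$. Their arguments have modulus less than $1/50$.
Let $T_g'$ be the subset of $Q_g\times S$ on which both are real. By
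(i)--(iii), statements (a) and (b) hold with $G\times S$ and $T_g'$ in
place of $D$ and $T_g$.

\emph{Step 5: narrowing the crossings.} On $Q_g\times S$ put
$\tau=s^2(t-\alpha s-\beta)$. Define
\[
O_g=\{(z,w)\in Q_g\times S\,;\,\tau\in\R,\ |\tau|\geq1\},\qquad
D=(G\times S)\setminus\bigcup_gO_g,
\]
and $T_g=T_g'\cap D$. For fixed $w\in S$ we have
\[
\frac{\tau}{|w|^3}=\Bigl(\frac{w}{|w|}\Bigr)^3
\Bigl(a_j^3(\zeta_g-\alpha)-\frac{\beta a_j^2}{w}\Bigr),
\]
and the first factor is within $3/100$ of $1$. If $\eta$ is chosen small
and then $R$ large, Claim \ref{claim:arc} applies to this function of $z$
for every $w\in S$. Thus $O_g$ stays away from the horizontal sides of
$Q_g$, and so is closed in $G\times S$. Each slice of $O_g$ is a proper
closed subset of an arc across $Q_g$, and does not separate $Q_g$. It
follows that $D$ is connected.

Near a point of $O_g$, the set $D$ is the preimage under $\tau$ of an open
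subset of $\C$, so it is locally pseudoconvex there. We recall a standard
fact, which we shall also use later.
\begin{quote}
$(\ast)$\quad If $V\subset\C^2$ is open and pseudoconvex, $F$ is closed in
$V$, and $V\setminus F$ is locally pseudoconvex at each point of $F$, then
$V\setminus F$ is pseudoconvex.
\end{quote}
Taking $V=G\times S$, we see that $D$ is pseudoconvex.

We check that $O_g$ misses the faces. If $s$ and $\tau$ are real, then so
is $t$. If $t$ is real and $s=re^{i\theta}$, then
\[
\im\tau=r^2\bigl((t-\beta)\sin2\theta-\alpha r\sin3\theta\bigr).
\]
For small $\eta$ and large $R$ we have $|t-\beta|<1.1\,\alpha r$, while
$|\sin3\theta|\geq1.4\,|\sin2\theta|$ for $|\theta|<1/50$. So $\tau$ is
real only if $\theta=0$. Hence the faces lie in $D$, and (a), (b) and (d)
remain true.

The inequality in (c) says that $|\tau|<1$. Conversely, suppose that
$s,t>N$ satisfy it, with $N$ large. Then $t/s$ is so close to $\alpha$ that
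it equals $\zeta_g(z)$ for some $z\in Q_g$, and $(z,s/a_j(z))$ is the
required point. Finally, all the sets are semialgebraic, since components
of semialgebraic sets are semialgebraic.
\end{proof}

A state tells us which leaves to leave in the domain.

\begin{definition}[$D(A)$]
For a state $A$, let
\[
D(A)=D\setminus\bigcup_f\{x\in\overline M_f\,;\,
P_f(x)\in[\nu,\infty)\setminus A_f\},
\]
where closures are taken in $D$.
\end{definition}

\begin{remark} We record two properties of $D(A)$.
\begin{enumerate}
\item It is open and dense in $D$, and it is connected. To see the last
point, take a locally constant function on $D(A)$. The set of points of
$M_f$ at which it has equal values on the two sides is open and closed in
$M_f$, and is nonempty by (d). So the function extends to a locally
constant function on $D\setminus\bigcup_gT_g$. This set is connected,
because the $T_g$ have real codimension two.
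\item Let $h$ be holomorphic on $D(A)$. By density, there is a largest
open set $X_h\subset D$ to which $h$ extends as a single valued
holomorphic function. We put
\[
R_f=R_f(h)=\{s>N\,;\,L_f(s)\subset X_h\}.
\]
Clearly $R_f\supset A_f\cap(N,\infty)$.
\end{enumerate}
\end{remark}

The proof of Theorem \ref{theorem:main} rests on three lemmas. The first
two bound analytic continuation from above and from below.

\begin{lemma}\label{lemma:stable}
If $A$ is stable, then $D(A)$ is pseudoconvex.
\end{lemma}

\begin{lemma}\label{lemma:gate}
Let $A$ be any state, and let $h$ be holomorphic on $D(A)$.
\begin{enumerate}
\item At a gate, let $s,t>N$ satisfy $|t-\alpha s-\beta|<s^{-2}$. If three
of the statements
\[
s\in R_{c^+},\qquad s\in R_{c^-},\qquad t\in R_{d^+},\qquad t\in R_{d^-}
\]
are true, then so is the fourth.
\item If $A'$ is a state with $A_f'\subset A_f\cup R_f$ for all $f$, then
$h$ extends to $D(A')$.
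\end{enumerate}
\end{lemma}

The third lemma supplies the program. Let $W\subset\N^2$ be recursively
enumerable. There is a register machine which, started at its first
instruction with contents $(k,l,0,\dots,0)$, halts if and only if
$(k,l)\in W$ \cite{Min}. Its instructions are of three kinds: halt;
increase a register by one and jump; or test a register, decrease it by
one if it is positive, and jump according to the outcome.

Assign distinct primes $p_1=2,p_2=3,\dots$ to the registers and
$q_1,q_2,\dots$ to the instructions. Let $q$ be the product of all of
them. For a fixed positive integer $u$ prime to $q$, the \emph{code} of
the configuration with instruction $b$ and contents $(e_a)$ is
$uq_b\prod_ap_a^{e_a}$.

Suppose that $r\in\{0,\dots,q-1\}$ is divisible by exactly one $q_b$. We
call $r$ \emph{halting} if instruction $b$ is a halt, and \emph{active}
otherwise. The residue of a code modulo $q$ shows the current instruction,
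and shows which registers are empty. So if a code has an active residue
$r$, one step of the machine multiplies it by a rational number $\kappa_r$
depending only on $r$. The numerator and denominator of $\kappa_r$ divide
$q$.

Consider the following rules for six sets $C,C',H,H',B,B'$:
\begin{equation}\label{eq:rules}
\begin{aligned}
C'&\supset[C],&\quad C&\supset[C'+q],\\
H'&\supset[H],& H&\supset[C+r]&&(r\text{ halting}),\\
&& H&\supset[\kappa_r^{-1}H']\cap[C+r]&&(r\text{ active}),\\
B'&\supset[B],& B&\supset[3B']\cap[C+r]&&(0\leq r<q).
\end{aligned}
\end{equation}
The set $C$ runs through the multiples of $q$, the set $H$ collects the
codes from which the machine halts, and $B$ lists the inputs to be tested.
Intersecting with $[C+r]$ both tests a residue and keeps the errors from
growing.

\begin{lemma}\label{lemma:program}
Given $N$, there are positive integers $m_0$ and $c$ with the following
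property. For every $k\in\N$ there is a least solution of
\eqref{eq:rules} such that
\[
C\supset(m_0-1/m_0,\,m_0+1/m_0),\qquad
B\supset(c2^k-1/m_0,\,c2^k+1/m_0),
\]
and it satisfies:
\begin{enumerate}
\item All sets occurring in \eqref{eq:rules} are open subsets of
$(N,\infty)$.
\item Each component $I$ of $B$ or of $H$ contains an integer $m$, and
$[I]\subset(m-1/4,\,m+1/4)$.
\item The integers in $B$ are the numbers $c2^k3^l$, $l\in\N$.
\item The set $H$ does not depend on $k$, and $c2^k3^l\in H$ if and only
if $(k,l)\in W$.
\end{enumerate}
\end{lemma}

Granting the lemmas, we prove the theorem.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $\mathcal A$ be given by \eqref{eq:pi2}.

\emph{The circuit.} Take seven walls, with \emph{main wires} named
$C,C',H,H',B,B'$ and $K$. Add the rule $K\supset[H]$ to \eqref{eq:rules}.
We turn each rule into gates as follows.

For a rule $V\supset[\alpha V_1+\beta]$, add to the wall of $V$ a new wire,
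called a \emph{source}. Add a gate with constants $\alpha,\beta$, with
both controls equal to $V_1$, and with the source and $V$ as terminals.

For a rule
\begin{equation}\label{eq:double}
V\supset[\alpha_1V_1+\beta_1]\cap[\alpha_2V_2+\beta_2],
\end{equation}
add to the wall of $V$ a new source and a second new wire, called a
\emph{relay}. Join the source to the relay by a gate with constants
$\alpha_1,\beta_1$ and both controls $V_1$. Join the relay to $V$ by a gate
with constants $\alpha_2,\beta_2$ and both controls $V_2$.

Finally, add a wire $B^\circ$ to the wall of $B$, and a \emph{test gate}
with
\[
\alpha=1,\quad\beta=0,\quad c^+=B^\circ,\quad c^-=B,\quad d^-=K,
\]
whose terminal $d^+$ is a new source on the wall of $K$.

The graph of each wall is a tree with loops attached, and all wires are
linked, so this is a circuit. Proposition \ref{prop:build} gives $D$ and
$N$, and then Lemma \ref{lemma:program} gives $m_0$ and $c$.

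\emph{The domains.} Let $A^\lambda$ be the state which assigns
$(0,\infty)$ to each source, the set $\{s>0\,;\,|s-m_0|<1/m_0\}$ to $C$, the
set $\{s>0\,;\,|s-c\lambda|<1/m_0\}$ to $B$, and the empty set to every
other wire. Put $\Omega_\lambda=D(A^\lambda)$. This is a semialgebraic
family of domains. The map $(z,w)\mapsto(z,1/w)$ makes them bounded. It
does not affect schlichtness, since the envelopes lie over
$\C\times(\C\setminus\{0\})$, so we keep the original coordinates.

Fix $k$ and write $\Omega=\Omega_{2^k}$. From now on $C,\dots,B'$ also
denote the sets of Lemma \ref{lemma:program}. Define a state $A^*$ by
assigning these sets to the corresponding main wires, $(0,\infty)$ to the
sources, and
\[
A^*_K=[H]\cup[B],\qquad A^*_{B^\circ}=B.
\]
To the relay of the rule \eqref{eq:double} assign
\[
[\alpha_1V_1+\beta_1]\cup\bigl(V\cap[\alpha_2V_2+\beta_2]\bigr).
\]
By \eqref{eq:double}, this set and $V$ have the same intersection with
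$[\alpha_2V_2+\beta_2]$. At a gate adjoining a source, the sets of both
terminals contain $[\alpha A^*_{c^+}+\beta]$. Thus $A^*$ is stable. By
Lemma \ref{lemma:stable}, $X=D(A^*)$ is a pseudoconvex domain, and it
contains $\Omega$.

Let $h$ be holomorphic on $\Omega$. For a source we have
$R_f=(N,\infty)$. Every point of the least solution is reached from the two
initial intervals by finitely many applications of the rules. Lemma
\ref{lemma:gate}(1) follows each application, through one gate or through
two. So $V\subset R_V$ for each of the six sets $V$. Applying the same
lemma to the two gates of each relay, and to the gate of the rule
$K\supset[H]$, we obtain
\begin{equation}\label{eq:reached}
A_f^*\cap(N,\infty)\subset R_f\quad\text{for }f\neq K,B^\circ,
\qquad[H]\subset R_K.
\end{equation}

\emph{If $k\in\mathcal A$, the envelope is schlicht.} Let $I$ be a
component of $B$. By Lemma \ref{lemma:program} its integer lies in $H$, and
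hence in $R_K$. We apply Lemma \ref{lemma:gate}(1) at the test gate in two
ways. If $s\in I\cap R_K$, then the pair $(s,s)$ shows that
$s\in R_{B^\circ}$. It follows in turn that
$(s-s^{-2},s+s^{-2})\subset R_K$. As $I$ is a bounded interval, repeating
these two steps gives $I\subset R_{B^\circ}$ and $[I]\subset R_K$. By
\eqref{eq:reached} and Lemma \ref{lemma:gate}(2), every $h$ extends to $X$.
Therefore $\widetilde\Omega=X$.

\emph{If $k\notin\mathcal A$, the envelope is not schlicht.} There is now
an integer $m\in B\setminus H$. Let $I$ be the component of $B$ containing
$m$. By Lemma \ref{lemma:program}(2), the interval $J=[I]$ is a component
of $A^*_K$, and it is disjoint from $[H]$ and from $[B\setminus I]$. Put
\[
Z=X\cap\Bigl(\bigl(\overline M_{B^\circ}\cap\{P_B\in I\}\bigr)\cup
\bigl(\overline M_K\cap\{P_K\in J\}\bigr)\Bigr).
\]
This set misses $\Omega$. It is closed in $X$, because $I$ and $J$ are
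relatively closed in $A^*_{B^\circ}$ and $A^*_K$. Away from the surfaces
$T_g$ it is a smooth hypersurface.

Only two gates use the wires $K$ and $B^\circ$. At the gate of the rule
$K\supset[H]$, a point of $T_g\cap X$ has $s\in H$. Hence $t\in[H]$, and the
point is not in $Z$. At the test gate, a point of $T_g\cap X$ has $s\in B$,
so $s\in I$ if and only if $t\in J$. Near a point where these conditions
hold, (b) shows that $Z$ is the boundary of the wedge
\[
\Lambda=\{\im s\geq0,\ \im t\geq0\}.
\]
By (c) there is such a point $x_0$ with $s=t=m$.

Thus $Z$ is a closed, locally flat hypersurface without boundary in $X$.
Gluing two copies of $X\setminus Z$ crosswise along $Z$ gives an
unbranched double covering of $X$. A covering of a Stein manifold is Stein
\cite{Ste}, so it carries a holomorphic function which separates the two
points over $x_0$. Restrict this function to the first copy of
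$X\setminus Z$. We obtain a holomorphic function on $\Omega$ whose limits
at $x_0$ from inside and from outside $\Lambda$ are different. If
$\widetilde\Omega$ were a domain in $\C^2$, it could therefore not contain
$x_0$.

On the other hand, the two half-hyperplanes at $x_0$ which lie outside
$\Lambda$ belong to the wire $B$ and to a source. By \eqref{eq:reached}
there is a neighbourhood $U$ of $x_0$ such that every $h$ extends to
$\Omega\cup(U\setminus\Lambda)$. So $\widetilde\Omega$ would contain
$U\setminus\Lambda$. For small $\delta>0$ and $\epsilon\geq0$, consider
the discs
\[
(s,t)=(m+\xi-i\xi^2-i\epsilon,\ m-\xi-i\xi^2-i\epsilon),\qquad
|\xi|\leq\delta.
\]
On them,
\[
\min(\im s,\im t)=-|\im\xi|+(\im\xi)^2-(\re\xi)^2-\epsilon.
\]
They therefore lie in $U\setminus\Lambda$, except for the centre $x_0$ of
the disc with $\epsilon=0$. The continuity principle would give
$x_0\in\widetilde\Omega$. Hence $\widetilde\Omega$ is not schlicht.

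\emph{The converse.} We use the following theorem of J\"oricke
\cite[Theorem 1]{Jor}. For a domain $\Omega\subset\C^2$, consider the
holomorphically immersed closed discs in $\C^2$ with boundary in $\Omega$,
in the $C^1$ topology. Let $\mathcal G$ be the set of those which are
homotopic, through such discs, to a disc contained in $\Omega$. Take the
smallest equivalence relation on $\mathcal G$ which identifies concentric
discs contained in $\Omega$ and is preserved by homotopies of concentric
pairs. Then $\widetilde\Omega$ is the set of equivalence classes, and $\pi$
sends a class to its centre. So the envelope is schlicht if and only if
all concentric pairs in $\mathcal G$ are equivalent.

Let $\Omega$ be semialgebraic. Define $\mathcal G_d$ in the same way as
$\mathcal G$, using only polynomial discs of degree at most $d$. Let
$\mathcal P_d$ be the set of concentric pairs in $\mathcal G_d$. Starting
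from the pairs contained in $\Omega$, perform the following operation $d$
times: adjoin all components of $\mathcal P_d$ which meet the current
relation, and then adjoin the composite of the relation with itself. Call
the result $\mathcal E_d$. Quantifier elimination and the computation of
components are effective \cite{BPR}. So these sets are semialgebraic, and
an algorithm decides whether $\mathcal P_d\subset\mathcal E_e$.

We claim that $\widetilde\Omega$ is schlicht if and only if
\begin{equation}\label{eq:criterion}
\text{for every $d$ there is $e\geq d$ with }
\mathcal P_d\subset\mathcal E_e.
\end{equation}
The Fej\'er means of the Taylor series of a disc are polynomial discs with
the same centre. They converge in $C^1$, uniformly on compact families, and
a disc is joined to its means of high order by straight line homotopies.
Hence every concentric pair in $\mathcal G$ is homotopic to a pair in some
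$\mathcal P_d$, and \eqref{eq:criterion} implies schlichtness.

In the other direction, any one equivalence is derived using finitely many
homotopies and finitely many uses of transitivity. Taking Fej\'er means
throughout the derivation, we see that an equivalent pair in
$\mathcal P_d$, together with its component in $\mathcal P_d$, lies in
$\mathcal E_e$ for all large $e$. Since $\mathcal P_d$ has finitely many
components, the claim follows. Applied to $\Omega_{2^k}$, condition
\eqref{eq:criterion} has the form \eqref{eq:pi2}.

Lastly, the halting set is of class $\Pi^0_2$ and is not decidable. This
gives the final assertion of the theorem.
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{lemma:stable}]
By $(\ast)$ it is enough to work locally in $D$. Near a point of $M_f$, the
set $D(A)$ is the preimage under $P_f$ of an open subset of $\C$. So it is
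locally pseudoconvex there.

Let $U$ be a small ball, in the coordinates $(s,t)$, about a point of
$T_g$. The set $V=\{x\in U\,;\,s(x)\notin\R\setminus A_{c^+}\}$ is
pseudoconvex. Since $A_{c^+}=A_{c^-}$, we have $U\cap D(A)=V\setminus F$,
where
\[
F=\{t\in\R\setminus A_{d^+},\ \im s\leq0\}\cup
\{t\in\R\setminus A_{d^-},\ \im s\geq0\}.
\]
Near a point of $F\cap V$ with $\im s\neq0$, the set $F$ is defined by a
condition on $t$ alone. A point of $F\cap V$ with $\im s=0$ lies on $T_g$
and has $s\in A_{c^+}$. By (c), $t$ then belongs to the open set
$[\alpha A_{c^+}+\beta]$, on which $A_{d^+}$ and $A_{d^-}$ agree. So near
this point too, $F$ is defined by a condition on $t$ alone. By $(\ast)$,
$V\setminus F$ is pseudoconvex.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:gate}]
We first recall a form of Hartogs' theorem. Let $\Delta$ be the unit disc,
and let $h(s,t)$ be holomorphic on the union of
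$\Delta\times(\Delta\setminus\R)$ and $\delta\Delta\times\Delta$, for some
$0<\delta<1$. Then $h$ extends to $\Delta^2$.

Indeed, write $h=\sum h_l(t)s^l$. The subharmonic functions
$l^{-1}\log|h_l|$ are locally uniformly bounded above on $\Delta$, and their
upper limit is at most $0$ off $\R$. By the mean value inequality and
Fatou's lemma, it is at most $0$ everywhere. Hartogs' lemma now gives
locally uniform convergence of the series on $\Delta^2$.

An open and closed argument yields the following consequence.
\begin{quote}
$(\ast\ast)$\quad Let $t$ be a holomorphic submersion, and let $L$ be a
connected open piece of a curve $\{t=t_0\}$, $t_0\in\R$. Let $h$ be
holomorphic near $L$ off $\{\im t=0\}$. If $h$ extends across one point of
$L$, then it extends across every point of $L$.
\end{quote}
By (a) and (d), a leaf $L_f(s)$ with $s>N$ which meets $X_h$ is therefore
contained in $X_h$. In particular the sets $R_f$ are open.

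For (1), call the given numbers $s_0,t_0$, and let $x\in T_g$ be a point
with these coordinates, as in (c). The four cases are symmetric, so
suppose that the first three statements hold. By openness, the three
corresponding half-hyperplanes lie in $X_h$ near $x$. Thus $h$ is
holomorphic near $x$ off $\{\im t=0\}$, and it extends across the points
of $\{t=t_0\}$ with $\im s<0$. By $(\ast\ast)$ it extends across those with
$\im s>0$. These points lie on $L_{d^-}(t_0)$, so $t_0\in R_{d^-}$.

For (2), the hypothesis gives $D(A')\setminus\bigcup_gT_g\subset X_h$. At a
point of $D(A')\cap T_g$ we apply $(\ast\ast)$ once more.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:program}]
Let $m_0$ be a multiple of $q$ with $m_0\geq12q^2$ and $m_0/q>N+1$. Take
$u=m_0+1$ and $c=uq_1$.

The operations in \eqref{eq:rules} distribute over unions. So the least
solution is the union of the intervals obtained from the two initial
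intervals by finitely many applications of the rules. Let us say that an
open interval has centre $m$ and error $\epsilon$ if it contains $m$ and
lies in $(m-\epsilon,m+\epsilon)$. If $I$ is such an interval, with $m>1$
and $\epsilon\leq1$, then $[\alpha I+\beta]$ is an interval with centre
$\alpha m+\beta$ and error $\alpha\epsilon+(m-1)^{-2}$.

By induction, $C$ consists of intervals with centres $m_0+lq$, $l\in\N$,
and error
\[
\frac1{m_0}+2\sum_{l\geq0}(m_0+lq-1)^{-2}<\frac4{m_0}.
\]
Hence $[C+r]$ consists of intervals of error $5/m_0$, whose centres are the
integers $m\geq m_0$ with $m\equiv r\pmod q$.

We claim that every interval obtained for $H$ or $B$ has an integer centre
$m\geq m_0$ and error $5/m_0$. This is true of the initial interval of $B$,
and of the intervals given by the halting residues. An interval of this
kind produces one in $H'$ or $B'$ of error $6/m_0$. That produces one in
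$[\kappa_r^{-1}H']$ or $[3B']$ of error $(6q+1)/m_0$, whose centre lies in
$q^{-1}\mathbb Z$ and is at least $m_0/q$. Since
\[
\frac{6q+1}{m_0}+\frac5{m_0}\leq\frac1q,
\]
the last interval meets an interval of $[C+r]$ if and only if their
centres are equal. The intersection is then an interval with that centre
and error $5/m_0$. This proves the claim, and with it (1) and (2).

It also shows that the centres obey the rules exactly. The integers in $B$
are obtained from $c2^k$ by repeated multiplication by $3$, which is (3).
The integers in $H$ form the smallest set which contains every $m\geq m_0$
with a halting residue, and which contains $m\geq m_0$ with an active
residue $r$ whenever it contains $\kappa_rm$. All codes exceed $m_0$, so a
code lies in $H$ exactly when the machine halts from the corresponding
configuration. Since $c2^k3^l$ is the code of the initial configuration
with input $(k,l)$, we have (4).
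\end{proof}

\subsection{Remarks}\label{subsection:remarks}
The envelope of $\Omega\times\Delta^{n-2}$ is
$\widetilde\Omega\times\Delta^{n-2}$. Every set of class $\Pi^0_2$ is
therefore realized by bounded domains in $\C^n$ for each $n\geq2$, and
schlichtness is undecidable in all these dimensions.

There are sets of class $\Pi^0_2$ which are not recursively enumerable and
whose complements are not recursively enumerable. Consequently, for any
sound and recursively axiomatized theory, there is a bounded semialgebraic
domain in $\C^2$ whose envelope is schlicht but not provably so. There is
another whose envelope is multiply sheeted but not provably so.

Pseudoconvexity, in contrast, is decidable. Let $\delta$ be the distance to
the boundary of a bounded semialgebraic domain $\Omega$. The continuous
function $-\log\delta$ is plurisubharmonic if and only if the following
holds: whenever a real polynomial $\psi$ of degree at most two touches
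$\delta$ locally from below at a point of $\Omega$, the Levi form of
$-\log\psi$ at that point is nonnegative. This is a first order statement
about the real field, so Tarski's algorithm applies to it \cite{BPR}.

\section{Counterexamples}\label{section:counterexamples}
\subsection{Counterexamples in $\C^2$}
One might hope that the difficulty lies only in comparing sheets, and that
a schlicht envelope can always be calculated. This is not so.

\begin{theorem}
For every recursively enumerable set $\mathcal A\subset\N$ there is a
bounded semialgebraic domain $\Omega\subset\C^2$, with schlicht envelope,
such that
\[
(0,2^{-k})\in\widetilde\Omega\quad\text{if and only if}\quad
k\in\mathcal A.
\]
\end{theorem}

\begin{proof}
Take $W=\mathcal A\times\N$. Build the circuit as before, but omit the walls
of $B$, $B'$ and $K$ and all gates which use them. The domain $\Omega$ no
longer depends on $\lambda$. The state $A^*$ is still stable, and
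\eqref{eq:reached} now covers every wire. Lemmas \ref{lemma:stable} and
\ref{lemma:gate} give $\widetilde\Omega=D(A^*)$.

Choose a point $(z_0,w_0)\in L_H(c)$ with rational coordinates. By
\eqref{eq:face}, such a point exists and $(z_0,2^kw_0)\in L_H(c2^k)$. The
latter point lies in $D(A^*)$ if and only if $c2^k\in H$, that is, if and
only if $k\in\mathcal A$. We finish by applying the map
$(z,w)\mapsto(z-z_0,w_0/w)$.
\end{proof}

When $\mathcal A$ is the halting set, no algorithm decides which rational
points belong to this one envelope.

\subsection{Counterexamples in $\C^3$}
The domains above have singular boundaries. With one more variable the
singularities can be sent to infinity.

\begin{theorem}
Let $n\geq3$, and let $\mathcal A$ be of class $\Pi^0_2$. There is a
semialgebraic family of unbounded domains $\Omega_\lambda'\subset\C^n$,
each with smooth real analytic boundary, such that the envelope of
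$\Omega'_{2^k}$ is schlicht if and only if $k\in\mathcal A$.
\end{theorem}

\begin{proof}
Taking products with $\C^{n-3}$, we may assume that $n=3$. Let
$\Omega_\lambda$ be the family constructed for Theorem \ref{theorem:main}.
The set $\{(x,\lambda)\,;\,x\in\Omega_\lambda\}$ is open and
semialgebraic. By a theorem of Mostowski \cite[Section 2.7]{BCR}, applied
over the real algebraic numbers, there is a continuous semialgebraic
function $\rho_\lambda(x)$ which is positive and real analytic on this set
and vanishes off it. Put
\[
\Omega_\lambda'=\{(x,v)\in\C^2\times\C\,;\,\rho_\lambda(x)|v|>1\}.
\]
The boundary of this domain is the smooth real analytic hypersurface
$\{\rho_\lambda(x)|v|=1\}$.

The rest is the classical description of the envelope of a Hartogs domain;
compare \cite{CT}. We drop $\lambda$ and replace $v$ by $1/v$, so that
$\Omega'=\{0<|v|<\rho(x)\}$. A holomorphic function on $\Omega'$ has a
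Laurent series $\sum h_l(x)v^l$, whose coefficients extend to
$\widetilde\Omega$. Each compact set $E\subset\widetilde\Omega$ lies in the
holomorphic hull of a compact set $E_0\subset\Omega$. So over $E$ the
negative part of the series converges for $v\neq0$, and the nonnegative
part converges for $|v|<\min_{E_0}\rho$.

Let $Y\subset\widetilde\Omega\times\C$ be the interior of the intersection
of the domains of convergence of all these nonnegative parts. By Hartogs'
theorem $Y$ is pseudoconvex, and its fibre over each point of
$\widetilde\Omega$ is a disc about $0$ or all of $\C$. Hence
$Y\setminus\{v=0\}$ is a Stein domain to which every holomorphic function
on $\Omega'$ extends, and so it is the envelope of $\Omega'$. Any two of
its fibres overlap. It is therefore schlicht exactly when
$\widetilde\Omega$ is.
\end{proof}

We do not know whether schlichtness is undecidable for semialgebraic
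domains which are bounded and also have smooth boundary.

\end{document}
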